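\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{exas}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathscr V}
\newcommand{\W}{\mathscr W}
\newcommand{\Q}{\mathscr Q}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Z}{\mathscr Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Pow}{\mathcal P}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\NN}{\mathbb N}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\Vcat}{\V\text{-}\mathsf{cat}}
\newcommand{\Qcat}{\Q\text{-}\mathsf{cat}}
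\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\One}{\mathbf 1}
\newcommand{\Two}{\mathbf 2}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Extending set functors and monads]{Extending set functors and monads beyond commutative quantales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balan, Kurz and Velebil proved that every functor $\Set\to\Vcat$ has an enriched left Kan extension along the discrete functor when $\V$ is a commutative quantale. We prove that $\Vcat$ may be replaced by any complete and cocomplete symmetric monoidal closed category that has a small dense subcategory, or that is cowellpowered and has a generating set. Without any size condition the statement is false. Explicit formulas follow for all quantales and quantaloids.

We then determine exactly when the extension respects composition and monads. It does so for all finitary monads if and only if $\Vcat$ is cartesian closed, and for all monads preserving weak pullbacks if and only if $\V$ is completely distributive. For monads with both properties the condition is distributivity, and for arbitrary monads it is triviality.
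\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recursive domain equation
\[X\cong TX\]
is often written down for sets, although one wants to solve it among orders, metric spaces or categories. The functor $T$ must then be moved to a new category $\W$. Balan, Kurz and Velebil do this by taking the $\W$-enriched left Kan extension of $DT$ along the discrete functor
\[D:\Set\to\W .\]
Since $\Set$ is large, and functors such as the powerset are not accessible, the existence of this extension is a real question. They settled it for posets in \cite{bkv15}. The main theorem of \cite{bkv} settles it for $\W=\Vcat$, where $\V$ is a commutative quantale: every $H:\Set\to\Vcat$ has an extension, obtained by applying $H$ to a presentation of each $\V$-category by its nerve. Similar presentations are known for metric spaces \cite{adv} and, through codescent objects, for categories \cite{bourke}.

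\medskip\noindent
How much of this depends on the base? We show that only a size condition is needed. If $\cG$ is a small dense subcategory of the ordinary category $\W_o$, then
\begin{equation}\label{eq:intro}
(\Lan_DH)X\ \cong\ \int^{G\in\cG}G\otimes H\big(\W_o(G,X)\big)
\end{equation}
for every $H$. Thus a coend over all sets is exchanged for a small one. For $\W=\Vcat$ and suitable $\cG$, the sets $\W_o(G,X)$ make up the nerve used in \cite{bkv}.

\medskip\noindent
The conclusion of \cite{bkv} raises two further problems: to pass to general quantales and quantaloids, and to extend monads. The second depends on whether the extension of a composite is the composite of the extensions. Two sufficient conditions are known. One is that $\V$ is commutative and completely distributive and the functors preserve weak pullbacks \cite{bkv}. The other, going back to Kelly and Lack \cite{kl93}, is that the base is cartesian closed and the functors are finitary. On the negative side, Ad\'amek \cite{adamek} and, independently, Mardare, Ghani and Rischel \cite{mgr} found varieties of quantitative algebras whose monads are not strongly finitary. Ad\'amek deduced that strongly finitary functors on metric spaces do not compose. We give necessary and sufficient conditions over every quantaloid.

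\medskip\noindent
\textbf{Summary of main results.}
\begin{enumerate}
\item Theorem~\ref{thm:main} is the general extension theorem. It allows any base satisfying one of two size conditions, and $D$ may be replaced by any functor on an ordinary category that has an ordinary right adjoint. It covers $\Vcat$ for every locally presentable symmetric monoidal closed $\V$. Theorem~\ref{thm:fail} shows that the size conditions cannot simply be omitted.

\item Theorems~\ref{thm:quantale} and~\ref{thm:quantaloid} compute the extension over arbitrary quantales and quantaloids. Theorem~\ref{thm:char} removes both commutativity and integrality from the characterisation of Kan extensions in \cite{bkv}.

\item Theorem~\ref{thm:class} determines, for each of four classes of set functors, the quantaloids over which the extension respects composition, or equivalently monads. In each case one monad is a complete test. Example~\ref{ex:met} shows that a single ordinary equation can destroy strong finitarity on metric spaces.
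\end{enumerate}

\section{Preliminaries}

We follow \cite{kelly} for enriched categories, and write a subscript $o$ for underlying ordinary categories. Categories are locally small and the axiom of choice is assumed.

\subsection{Enriched Kan extensions as coends}

A \emph{cosmos} is a complete and cocomplete symmetric monoidal closed category $\W=(\W_o,\otimes,I,[-,-])$. We identify an ordinary category $\cA$ with the free $\W$-category on it, so that $\W$-functors $\cA\to\KK$ are ordinary functors $\cA\to\KK_o$. The \emph{discrete functor} $DS=S\cdot I$ has the ordinary right adjoint $\W_o(I,-)$, and $[DS,X]$ is the ordinary power $X^S$.

Left Kan extensions are pointwise: $(\Lan_JH)X$ is the weighted colimit $\KK(J-,X)*H$. Let the codomain $\LL$ of $H$ be complete and cocomplete, with tensors $Z\bullet Y$ and cotensors $Z\pitchfork Y$. Then this colimit is the same as the ordinary, possibly large, coend
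\begin{equation}\label{eq:coend}
\int^{A\in\cA}\KK(JA,X)\bullet HA
\end{equation}
in $\LL_o$, either existing if the other does. Indeed, cowedges from \eqref{eq:coend} to $Z\pitchfork Y$ are the same as wedges $Z\to[\KK(JA,X),\LL(HA,Y)]$.

\subsection{Categories enriched in a quantaloid}

A \emph{quantaloid} $\Q$ is a small category whose hom-sets are complete lattices and whose composition preserves joins in each variable. We write $r\otimes s$ for the composite of $r:p\to q$ and $s:q\to p'$, and $e_p$ for identities. A \emph{quantale} is a quantaloid with one object. We assume neither commutativity nor integrality ($e=\top$).

A \emph{$\Q$-category} $\X$ has a set $X_p$ of objects of each type $p\in\Q$, and distances $\X(x,y)\in\Q(p,q)$ for $x\in X_p$, $y\in X_q$, satisfying
\[e_p\le\X(x,x),\qquad \X(x,y)\otimes\X(y,z)\le\X(x,z).\]
A \emph{$\Q$-functor} is a type-preserving map $f$ with $\X(x,y)\le\Y(fx,fy)$. These form a category $\Qcat$. Coproducts are disjoint unions, with distance $\bot$ between summands. Products are formed type by type, with meets as distances. In particular, the objects of type $p$ in $\X^S$ are the maps $S\to X_p$, and
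\[\X^S(f,g)=\bigwedge_{s\in S}\X(fs,gs).\]
We write $\X\le\Y$ if the objects agree and the identity map is a $\Q$-functor $\X\to\Y$.

Suppose a typed set is given together with edges labelled by arrows of $\Q$ of the appropriate types. The \emph{weight} of a finite path is the composite of its labels. There is a least $\Q$-category structure whose distances dominate the labels: the distance from $x$ to $y$ is the join of the weights of all paths from $x$ to $y$.

We will need the following criterion of Clementino, Hofmann and Stubbe.

\begin{prop}[{\cite{chs}; see \cite[Corollary 1.2]{sy}}]\label{prop:chs}
A $\Q$-category $\Y$ is exponentiable in $\Qcat$ if and only if, for all $y\in Y_p$ and $y'\in Y_{p'}$,
\begin{align}
\Big(\bigvee_i r_i\Big)\wedge\Y(y,y')&\le\bigvee_i\big(r_i\wedge\Y(y,y')\big),\label{eq:E1}\\
(r\otimes s)\wedge\Y(y,y')&\le\bigvee_{z\in Y_q}\big(r\wedge\Y(y,z)\big)\otimes\big(s\wedge\Y(z,y')\big)\label{eq:E2}
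\end{align}
hold for all families $r_i:p\to p'$ and all $r:p\to q$, $s:q\to p'$. (The opposite inequalities always hold.)
\end{prop}

\subsection{The closed structure of $\Vcat$ for non-commutative $\V$}\label{sec:box}

Let $\V$ be a quantale. The usual tensor product of $\V$-categories needs commutativity, but the usual internal hom does not. Let $[\Y,\Z]$ be the full subcategory of $\Z^Y$ on the $\V$-functors. A $\V$-functor $\X\to[\Y,\Z]$ is then a map $X\times Y\to Z$ that is a $\V$-functor in each variable separately. Such maps are the $\V$-functors out of $\X\bx\Y$, the least structure on $X\times Y$ with
\[\X(x,x')\le(\X\bx\Y)((x,y),(x',y)),\qquad \Y(y,y')\le(\X\bx\Y)((x,y),(x,y')).\]
Hence $-\bx\Y$ is left adjoint to $[\Y,-]$. The operation $\bx$ is symmetric, and its unit is the one-object category $\One$ with distance $e$. It is associative, since both bracketings classify maps that are $\V$-functors in each of three variables. Coherence is inherited from $\Set$. Limits and colimits are those of $\Set$, with the greatest and the least admissible structure respectively.

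So $\Vcat$ is a cosmos for every quantale. This is the familiar construction behind the tensor product of separate continuity on topological spaces \cite{cincura}. For commutative $\V$ the internal hom, and therefore the tensor, is that of \cite{bkv}.

\section{Extending functors from $\Set$ to a general base}

\subsection{The extension theorem}

The idea is to resolve the weight in \eqref{eq:coend} by generators of the base. This requires no assumption on $H$.

\begin{lem}\label{lem:exchange}
Let $\cA$, $\cM$, $\cL$ be categories, with $\cM$ and $\cL$ cocomplete. Let $P:\cA^{op}\to\cM$ and $R:\cM^{op}\to\cA$ be functors with a natural bijection
\[\cM(Z,PA)\cong\cA(A,RZ),\qquad f\mapsto f^\dagger .\]
Let $\Phi:\cA\times\cM\to\cL$ preserve small colimits in its second variable.
\begin{enumerate}
\item If $\cG$ is a small dense full subcategory of $\cM$, then $\int^A\Phi(A,PA)$ exists and is isomorphic to $\int^{G\in\cG}\Phi(RG,G)$.
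\item If $\cM$ has a generating set $\cG$ and $\cL$ is cowellpowered, then $\int^A\Phi(A,PA)$ exists.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases the maps $f:G\to PA$ with $G\in\cG$ are jointly epic. Since $\Phi(A,-)$ preserves coproducts and epimorphisms, the maps $\Phi(A,f)$ induce an epimorphism
\begin{equation}\label{eq:epi}
\coprod_{G\in\cG,\ f:G\to PA}\Phi(A,G)\longrightarrow\Phi(A,PA).
\end{equation}
Let $u_G:G\to PRG$ be the map with $u_G^\dagger=1$, so that $f=P(f^\dagger)\,u_G$. Say that two families $w_A:\Phi(A,PA)\to Y$ and $v_G:\Phi(RG,G)\to Y$ \emph{match} if
\begin{equation}\label{eq:match}
w_A\,\Phi(A,f)=v_G\,\Phi(f^\dagger,G)\qquad\text{for all $A\in\cA$, $G\in\cG$, $f:G\to PA$.}
\end{equation}
In that case $v$ determines $w$ by \eqref{eq:epi}, and $w$ determines $v$ by $v_G=w_{RG}\,\Phi(RG,u_G)$.

We claim that $w$ is a cowedge if and only if it matches some $v$. If $w$ is a cowedge, define $v$ by the last formula. Then
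\begin{align*}
w_A\,\Phi(A,f)&=w_A\,\Phi(A,Pf^\dagger)\,\Phi(A,u_G)\\
&=w_{RG}\,\Phi(f^\dagger,PRG)\,\Phi(A,u_G)=v_G\,\Phi(f^\dagger,G).
\end{align*}
Conversely, assume \eqref{eq:match} and let $a:A'\to A$. For each $f:G\to PA$ we have $(Pa\circ f)^\dagger=f^\dagger a$, and so
\[w_A\,\Phi(a,PA)\,\Phi(A',f)=v_G\,\Phi(f^\dagger a,G)=w_{A'}\,\Phi(A',Pa)\,\Phi(A',f).\]
The maps $\Phi(A',f)$ are jointly epic, so $w$ is a cowedge. This proves the claim. It remains to represent those families $v$ that match some $w$.

(1) By density, $\Phi(A,PA)$ is the colimit of the objects $\Phi(A,G)$ indexed by $\cG/PA$. So $v$ matches some $w$ if and only if, for each $A$, the right-hand sides of \eqref{eq:match} form a cocone. As $(fz)^\dagger=Rz\circ f^\dagger$, this says that
\[v_G\,\Phi(RG,z)\,\Phi(f^\dagger,G')=v_{G'}\,\Phi(Rz,G')\,\Phi(f^\dagger,G')\]
for all $z:G'\to G$ in $\cG$ and $f:G\to PA$. This holds if $v$ is a cowedge. Conversely, the case $f=u_G$ is the cowedge condition for $v$. Thus the two coends have the same cowedges, and the second coend is small.

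(2) Regard $v$ as a map out of $E=\coprod_{G\in\cG}\Phi(RG,G)$. Push out \eqref{eq:epi} along the map to $E$ with components $\Phi(f^\dagger,G)$, obtaining an epimorphism $E\to E_A$. Then $v$ matches some $w$ if and only if it factors through every $E_A$. Up to isomorphism there is only a set of these quotients of $E$, and their wide pushout is the required coend.
\end{proof}

\begin{thm}[Extension theorem]\label{thm:main}
Let $\W$ be a cosmos, $\KK$ a cotensored $\W$-category, and $\LL$ a complete and cocomplete $\W$-category. Let $\cA$ be an ordinary category, possibly large, and let $J:\cA\to\KK_o$ have an ordinary right adjoint $V$. Assume that
\begin{enumerate}
\item $\W_o$ has a small dense full subcategory $\cG$, or
\item $\W_o$ has a generating set and $\LL_o$ is cowellpowered.
\end{enumerate}
Then every functor $H:\cA\to\LL$ has a $\W$-enriched left Kan extension along $J$. In case \textup{(1)},
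\[(\Lan_JH)X\cong\int^{G\in\cG}G\bullet HV(G\pitchfork X).\]
\end{thm}

\begin{proof}
Fix $X$ in $\KK$. There are natural bijections
\[\W_o(Z,\KK(JA,X))\cong\KK_o(JA,Z\pitchfork X)\cong\cA(A,V(Z\pitchfork X)).\]
Lemma~\ref{lem:exchange}, applied to $PA=\KK(JA,X)$, $RZ=V(Z\pitchfork X)$ and $\Phi(A,Z)=Z\bullet HA$, provides the coend \eqref{eq:coend}.
\end{proof}

\begin{cor}\label{cor:main}
Let $\W$ be a cosmos that has a small dense subcategory $\cG$, or is cowellpowered and has a generating set. Then every $H:\Set\to\W$ has an enriched left Kan extension $H^\sharp:\W\to\W$ along $D$. In the first case it is given by \eqref{eq:intro}.
\end{cor}

\begin{proof}
Take $\KK=\LL=\W$ and $J=D$, and use $\W_o(I,[G,X])\cong\W_o(G,X)$.
\end{proof}

\begin{exas}\hfill
\begin{enumerate}
\item Every locally presentable cosmos is covered. Examples are metric spaces and complete metric spaces (with distance $\infty$ allowed), $\omega$-cpos, Banach spaces with linear contractions, and Grothendieck toposes.
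\item If $\V$ is a locally presentable cosmos, then so is $\Vcat$ \cite{kl01}. The existence theorem of \cite{bkv} is the case where $\V_o$ is a poset. For $\V=\Set$ we get $H^\sharp\mathscr C\cong\int^{[n]\in\Delta}[n]\times H(C_n)$, where $C_n$ is the set of $n$-simplices in the nerve of $\mathscr C$.
\item The second condition covers sup-lattices, and topological spaces with the tensor of separate continuity. Neither is locally presentable.
\end{enumerate}
\end{exas}

\subsection{When the extension does not exist}

\begin{thm}\label{thm:fail}
There are a cartesian closed cosmos $\W$ and a functor $T:\Set\to\Set$ such that $\Lan_D(DT)$ does not exist.
\end{thm}

\begin{proof}
Let $\W$ be the category of accessible functors $\Set\to\Set$, that is, of small colimits of representables. It is locally small and closed under pointwise small limits and colimits. It is also cartesian closed (compare \cite{rosicky,daylack}). Indeed, put
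\[[G,F]S=\mathrm{Nat}(\Set(S,-)\times G,F).\]
For $G=\Set(A,-)$ this is the accessible functor $F(-+A)$, and in general it is a small limit of such functors. The adjunction bijection holds on representables by the Yoneda lemma, and extends to their small colimits.

Take $X=\Id$, so that $X^S=\Set(S,-)$. By the Yoneda lemma, cowedges $TS\cdot X^S\to Y$ are natural transformations $T\to Y$. So if the Kan extension exists, there is a natural transformation $T\to L$, with $L$ accessible, through which every transformation from $T$ to an accessible functor factors.

We use a well-known variant of the powerset functor. Let $TS$ be the set of subsets of $S$, with $Tf(A)=f[A]$ if $f$ is injective on $A$, and $Tf(A)=\emptyset$ otherwise. Suppose $L$ exists, and choose a regular cardinal $\kappa$ such that $L$ preserves $\kappa$-filtered colimits. Let $T_\kappa\subseteq T$ consist of $\emptyset$ and the subsets of cardinality exactly $\kappa$. This functor preserves $\kappa^+$-filtered colimits. Sending all other subsets to $\emptyset$ defines a natural surjection $T\to T_\kappa$, so $T_\kappa$ is a quotient of $L$. Hence every element of $T_\kappa(\kappa)$ comes from a set of cardinality less than $\kappa$. This is false for the element $\kappa$.
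\end{proof}

\subsection{Extending functors over quantales and quantaloids}

Let $\Q$ be a quantaloid, $\X$ a $\Q$-category and $T$ a set functor. For $r:p\to q$ put
\[X_r=\{(x,y)\in X_p\times X_q\mid r\le\X(x,y)\},\]
with projections $d_0,d_1$. As in \cite{bkv}, we apply Barr's relation lifting \cite{barr-rel} to these relations.

\begin{defi}
For $A\in TX_p$ and $B\in TX_q$, there is a \emph{$T$-step} $A\step rB$ if some $C\in TX_r$ has $Td_0(C)=A$ and $Td_1(C)=B$. The $\Q$-category $T_\Q\X$ has $TX_p$ as its set of objects of type $p$, and carries the least structure dominating the labels of all $T$-steps:
\begin{equation}\label{eq:paths}
T_\Q\X(A,B)=\bigvee\{r_1\otimes\dots\otimes r_n\mid A\step{r_1}\cdots\step{r_n}B\}.
\end{equation}
A $\Q$-functor $f$ is sent to $Tf$, applied type by type.
\end{defi}

The map $Tf$ preserves steps, so $T_\Q$ is a functor. There is always a step $A\step{e_p}A$, so we may take $n\ge1$ in \eqref{eq:paths}.

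For $t\in TS$ and $f:S\to X_p$ write $\hat t(f)=Tf(t)$. The inequality $r\le\X^S(f,g)$ says that $\langle f,g\rangle$ factors through $X_r$. Therefore the $T$-steps are exactly those of the form
\begin{equation}\label{eq:steps}
\hat t(f)\step r\hat t(g)\qquad\text{with $t\in TS$ and $r\le\X^S(f,g)$.}
\end{equation}
This gives the following lemma at once.

\begin{lem}\label{lem:final}
A type-preserving map $v:T_\Q\X\to\Y$ is a $\Q$-functor if and only if $v\hat t:\X^S\to\Y$ is a $\Q$-functor for all sets $S$ and all $t\in TS$.\qed
\end{lem}

We recall the nerve presentation of \cite{bkv}, which makes sense for any quantale $\V$. Let $\mathsf N$ be the category with an object $\mathsf o$ and, for each $r\in\V$, an object $r$ with two arrows $r\rightrightarrows\mathsf o$. The functor $F_\X:\mathsf N\to\Set$ sends these to $d_0,d_1:X_r\rightrightarrows X$. Let $\Two_r$ have objects $0,1$, self-distances $e$, and $\Two_r(0,1)=r$, $\Two_r(1,0)=\bot$. The weight $N:\mathsf N^{op}\to\Vcat$ sends the two arrows to $0,1:\One\rightrightarrows\Two_r$.

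\begin{thm}\label{thm:quantale}
Let $\V$ be any quantale. Every $H:\Set\to\Vcat$ has a $\Vcat$-enriched left Kan extension along $D$, given by $H^\sharp\X=N*HF_\X$. This $\V$-category has the objects of $HX$, and
\[H^\sharp\X(A,B)=\bigvee HX(A_0,B_0)\otimes r_1\otimes HX(A_1,B_1)\otimes\dots\otimes r_n\otimes HX(A_n,B_n).\]
The join is over all $n\ge0$ and all sequences with $A_0=A$, $B_n=B$ and steps $B_{i-1}\step{r_i}A_i$ for the set functor underlying $H$.
\end{thm}

\begin{proof}
We compute the cowedges $w_S:\X^S\bx HS\to\Y$. By the Yoneda lemma, the cowedges of underlying maps are the families $w_S(f,t)=v(Hf(t))$, for a unique map $v$ from the objects of $HX$ to those of $\Y$. All $w_S$ are $\V$-functors in the variable $t$ if and only if $v:HX\to\Y$ is a $\V$-functor. By \eqref{eq:steps}, all $w_S$ are $\V$-functors in the variable $f$ if and only if
\[r\le[HX_r,\Y](v\,Hd_0,\,v\,Hd_1)\qquad\text{for all }r\in\V.\]
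These two conditions also describe the $N$-weighted cocones on $HF_\X$. They are represented by the least structure that dominates both $HX$ and the labels of all steps, which is the displayed one.
\end{proof}

In particular $\Lan_D(DT)=T_\V$, and $N*DF_\X=\X$, so $D$ is dense.

When $\Q$ has several objects, the construction of Section~\ref{sec:box} no longer applies. However, the universal property of $T_\V$ can be stated using only copowers $S\cdot\Z$, and in that form it carries over.

\begin{thm}\label{thm:quantaloid}
Let $\Q$ be any quantaloid and $T$ any set functor. Then
\[T_\Q\X\cong\int^{S\in\Set}TS\cdot\X^S,\]
with coprojections $\hat t$. Moreover, $T_\Q$ is the pointwise left Kan extension of $(S,\Z)\mapsto TS\cdot\Z$ along the copower functor $\Set\times\Qcat\to\Qcat$. Thus, for every endofunctor $K$ of $\Qcat$, natural transformations $T_\Q\to K$ correspond bijectively to families $TS\cdot\Z\to K(S\cdot\Z)$ natural in $S$ and $\Z$.
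\end{thm}

\begin{proof}
By the Yoneda lemma, applied in each type, a cowedge $TS\cdot\X^S\to\Y$ is a family of $\Q$-functors of the form $v\hat t$, for a unique type-preserving map $v$. So Lemma~\ref{lem:final} gives the first claim. The value at $\X$ of the pointwise Kan extension is defined by representing, as a functor of $\Y$, the families
\[\Qcat(S\cdot\Z,\X)\to\Qcat(TS\cdot\Z,\Y)\]
natural in $S$ and $\Z$. The domain is $\Qcat(\Z,\X^S)$. By the Yoneda lemma in $\Z$, these families are the cowedges just considered.
\end{proof}

\subsection{A characterisation theorem}

For commutative integral quantales the next result is proved in \cite{bkv}, using that $D$ is fully faithful. The proof below does not need this.

\begin{thm}\label{thm:char}
Let $\V$ be any quantale. For a $\Vcat$-functor $K:\Vcat\to\Vcat$ the following are equivalent.
\begin{enumerate}
\item $K\cong H^\sharp$ for some $H:\Set\to\Vcat$.
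\item $K$ preserves all the colimits $\X=N*DF_\X$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (2) says that the natural comparison $(KD)^\sharp\X=N*KDF_\X\to K\X$ is invertible, so it implies (1). Conversely, let $K=H^\sharp$. The comparison is then the identity on objects, so $(KD)^\sharp\X\le H^\sharp\X$. The functors $KD$ and $H$ have the same underlying set functor, hence the same steps. Also $HX\le KDX\le(KD)^\sharp\X$. The minimality of $H^\sharp\X$ now gives $H^\sharp\X\le(KD)^\sharp\X$.
\end{proof}

\section{Extending monads from $\Set$ to $\Qcat$}

Fix a quantaloid $\Q$. We say that a set monad $(M,\eta,\mu)$ \emph{lifts} if $\eta$ and $\mu$ are $\Q$-functors $\X\to M_\Q\X$ and $M_\Q M_\Q\X\to M_\Q\X$ for every $\X$. They then make $M_\Q$ a monad. We first relate lifting to the preservation of products, and then treat each class of functors in turn.

\subsection{Closure under products and composition}

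The following facts are immediate from the definition of steps. A \emph{summand} of a set functor is a subfunctor whose complement is also a subfunctor.
\begin{enumerate}
\item[(S1)] If $A\step rB$ and $r'\le r$, then $A\step{r'}B$.
\item[(S2)] A natural transformation $T\to T'$ preserves steps, so it gives $\Q$-functors $T_\Q\X\to T'_\Q\X$. For the inclusion of a summand these preserve distances, because no step leaves a summand.
\item[(S3)] A step for $\prod_iT_i$ is a family of $T_i$-steps with a common label. In particular $(\prod_iT_i)_\Q\le\prod_i(T_i)_\Q$, with equality for the empty product.
\end{enumerate}
Since $\Id_\Q=\Id$, (S2) shows that $\eta$ is always a $\Q$-functor, and that $M$ lifts whenever $(MM)_\Q=M_\Q M_\Q$. Below, $U^S$ is the $S$-fold product of the functor $U$.

\begin{lem}\label{lem:comp}
Let $T$ and $U$ be set functors. If $(U^S)_\Q=(U_\Q)^S$ for all sets $S$, then $(TU)_\Q=T_\Q U_\Q$. If $T$ is finitary, finite sets $S$ suffice.
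\end{lem}

\begin{proof}
A $TU$-step with label $r$ is witnessed by some $t\in TS$, where $S=UX_r$. Since $r\le(U_\Q\X)^S(Ud_0,Ud_1)$, it is a $T$-step over $U_\Q\X$ by \eqref{eq:steps}. Hence $(TU)_\Q\le T_\Q U_\Q$.

Conversely, a $T$-step over $U_\Q\X$ has the form $\hat t(f)\step r\hat t(g)$, with $t\in TS$ and $r\le(U_\Q\X)^S(f,g)$. If $T$ is finitary we can restrict to a finite $S$. By assumption $r\le(U^S)_\Q\X(f,g)$. Applying (S2) to the natural transformation $\hat t:U^S\to TU$ gives $r\le(TU)_\Q\X(\hat t(f),\hat t(g))$.
\end{proof}

For a monad $M$, each $t\in MI$ defines an \emph{operation} $\mu\hat t:M^I\to M$.

\begin{lem}\label{lem:op}
A monad $M$ lifts if and only if all its operations are $\Q$-functors $(M_\Q\X)^I\to M_\Q\X$. Suppose that it does, and let $U_i\subseteq M$, $i\in I$, be subfunctors such that some operation maps $\prod_iU_i$ isomorphically onto a summand of $M$. Then $(\prod_iU_i)_\Q=\prod_i(U_i)_\Q$.
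\end{lem}

\begin{proof}
The first claim is Lemma~\ref{lem:final} for $v=\mu$. For the second, the composite
\[\prod_i(U_i)_\Q\X\to(M_\Q\X)^I\to M_\Q\X\]
is a $\Q$-functor. By (S2), the full subcategory on its image is $(\prod_iU_i)_\Q\X$. This is the inequality opposite to (S3).
\end{proof}

We will apply this to free monads. An accessible set functor $E$ has a free monad $M$, whose algebras are the $E$-algebras \cite{barr-free}. The unit and the $E$-algebra structure give a natural isomorphism $M\cong\Id+EM$.

\subsection{Functors preserving weak pullbacks}

Call $\Q$ \emph{completely distributive} if
\begin{equation}\label{eq:cd}
\bigwedge_{i\in I}\bigvee_{j\in J_i}r_{ij}=\bigvee_{c\in\prod_iJ_i}\ \bigwedge_{i\in I}r_{i,c(i)}
\end{equation}
holds in every hom-lattice, and \emph{distributive} if this holds when $I$ and all $J_i$ are finite. The inequality $\ge$ always holds, and so does equality when $I$ or some $J_i$ is empty.

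The first assertion of the next lemma is proved in \cite{bkv} for commutative quantales, by the same argument.

\begin{lem}\label{lem:wpb}
If $U$ preserves weak pullbacks, then $U_\Q\X(A,B)=\bigvee\{r\mid A\step rB\}$. If $U$ is also finitary, this is the join of finitely many labels of steps from $A$ to $B$.
\end{lem}

\begin{proof}
Witnesses of $A\step rB\step sC$ come from a common element of $US$, where $S$ is the pullback of $d_1:X_r\to X_q$ and $d_0:X_s\to X_q$. The outer projections $f,g$ of $S$ satisfy $r\otimes s\le\X^S(f,g)$. So $A\step{r\otimes s}C$, and every path reduces to one step.

Now let $U$ be finitary, and let $A$ and $B$ come from finite subsets $X'\subseteq X_p$ and $X''\subseteq X_q$. Consider a witness in $UX_r$ of a step $A\step rB$. Using the pullback of $X'$ along $d_0$, and then that of $X''$ along $d_1$, we see that the witness comes from $UR$, where $R=X_r\cap(X'\times X'')$. Put $r_R=\bigwedge_{(x,y)\in R}\X(x,y)$. Then $r\le r_R$, and $A\step{r_R}B$ by \eqref{eq:steps}. There are only finitely many subsets $R$ of $X'\times X''$.
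\end{proof}

\begin{prop}\label{prop:wpb-suff}
Let $U$ preserve weak pullbacks. Then $(U^S)_\Q=(U_\Q)^S$ if $\Q$ is completely distributive. The same holds if $\Q$ is distributive, $U$ is finitary and $S$ is finite.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:wpb} and \eqref{eq:cd}, the distance $\bigwedge_{s\in S}U_\Q\X(A_s,B_s)$ is a join of meets $\bigwedge_sr_s$ with $A_s\step{r_s}B_s$ for all $s$. By (S1) and (S3), each such meet labels a $U^S$-step from $(A_s)_s$ to $(B_s)_s$.
\end{proof}

\begin{prop}\label{prop:wpb-nec}
If the powerset monad $\Pow$ lifts, then $\Q$ is completely distributive. If the finite powerset monad $\Pow_f$ lifts, then $\Q$ is distributive.
\end{prop}

\begin{proof}
Let $M$ be the monad in question. Take $r_{ij}:p\to q$ with $I$ and all $J_i$ non-empty, and finite in the second case. Let $\X$ have distinct objects $u$, $x_i$ of type $p$ and $y_{ij}$ of type $q$. The self-distances are identities,
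\[\X(u,y_{ij})=\top,\qquad\X(x_i,y_{ij})=r_{ij},\]
and all other distances are $\bot$. Put $A_i=\{u,x_i\}$ and $B_i=\{y_{ij}\mid j\in J_i\}$. The relation $\{(x_i,y_{ij})\}\cup(\{u\}\times B_i)$ witnesses $A_i\step{r_{ij}}B_i$. The $I$-indexed union is an operation of $M$, so Lemma~\ref{lem:op} gives
\[\bigwedge_i\bigvee_jr_{ij}\le\bigwedge_iM_\Q\X(A_i,B_i)\le M_\Q\X\Big(\bigcup_iA_i,\bigcup_iB_i\Big).\]
By Lemma~\ref{lem:wpb}, the last distance is the join of the labels $r\ne\bot$ of steps between the two unions. For such a step, each $x_i$ is $X_r$-related to a member of the second union, necessarily of the form $y_{i,c(i)}$. Thus $r\le\bigwedge_ir_{i,c(i)}$ for some $c$, which proves \eqref{eq:cd}.
\end{proof}

\subsection{Finitary functors}

The sufficiency of cartesian closedness rests on a classical argument; compare \cite{kl93}.

\begin{prop}\label{prop:ccc-suff}
If $\Qcat$ is cartesian closed, then $(T\times T')_\Q=T_\Q\times T'_\Q$ for all set functors $T$ and $T'$.
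\end{prop}

\begin{proof}
By Theorem~\ref{thm:quantaloid}, the maps $\hat t:\X^S\to T_\Q\X$ form a colimit cocone, and they are jointly surjective. The same holds for $T'$. Products preserve these colimits in each variable, being left adjoints. So a type-preserving map out of $T_\Q\X\times T'_\Q\X$ is a $\Q$-functor as soon as its composites with all $\hat t\times\hat t'$ are. Consider the identity map to $(T\times T')_\Q\X$. Its composite with $\hat t\times\hat t'$ is the $\Q$-functor $\hat u$ on $\X^S\times\X^{S'}\cong\X^{S+S'}$, where $u\in(T\times T')(S+S')$ is the pair of images of $t$ and $t'$. Together with (S3), this gives the result.
\end{proof}

For the converse, let $M_\Delta$ be the monad for two binary operations $\sigma,\tau$ subject to the one equation
\[\sigma(x,x)=\tau(x,x).\]
The use of two binary operations is suggested by Ad\'amek's example \cite{adamek}, in which they are required to be $\varepsilon$-close. Here the equation forces every path from a $\sigma$-term to a $\tau$-term to cross the diagonal, and we can prescribe where it does so.

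\begin{prop}\label{prop:ccc-nec}
If $M_\Delta$ lifts, then $\Qcat$ is cartesian closed.
\end{prop}

\begin{proof}
Let $FS$ be the set of expressions $\sigma(x,y)$ and $\tau(x,y)$ with $x,y\in S$, where $\sigma(x,x)$ is identified with $\tau(x,x)$. The two arguments give natural transformations $F\to\Id$. The monad $M=M_\Delta$ is free on $F$, so $M\cong\Id+FM$. Naturally in $S$ and $S'$,
\[F(S+S')\cong FS+FS'+2\cdot(S\times S')+2\cdot(S'\times S).\]
Apply this to $FM\cong F(\Id+FM)$. It shows that $F$ is a summand of $FM$, and that the operation $\sigma$ maps $FM\times\Id$ isomorphically onto a summand of $FM$. Hence $\sigma$ maps $F\times\Id$ isomorphically onto a summand of $M$. By Lemma~\ref{lem:op},
\begin{equation}\label{eq:FId}
(F\times\Id)_\Q=F_\Q\times\Id .
\end{equation}

Let $\Y$ be a $\Q$-category, with $y\in Y_p$ and $y'\in Y_{p'}$. Take families $r_i:p\to q$ and $s_i:q\to p'$, and put $h=\bigvee_ir_i\otimes s_i$. Let $\Z$ have distinct objects $a_0,a_1$ of type $p$, $m_i$ of type $q$, and $b_0,b_1$ of type $p'$. The self-distances are identities,
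\[\Z(a_k,m_i)=r_i,\qquad\Z(m_i,b_l)=s_i,\qquad\Z(a_k,b_l)=h\qquad(k,l\in\{0,1\}),\]
and all other distances are $\bot$. Put $\X=\Z+\Y$, $A=\sigma(a_0,a_1)$ and $B=\tau(b_0,b_1)$. The paths
\[A\step{r_i}\sigma(m_i,m_i)=\tau(m_i,m_i)\step{s_i}B\]
show that $h\le F_\Q\X(A,B)$. So by \eqref{eq:FId},
\[h\wedge\Y(y,y')\le(F\times\Id)_\Q\X\big((A,y),(B,y')\big).\]

Consider a path of $(F\times\Id)$-steps from $(A,y)$ to $(B,y')$ with weight $w\ne\bot$. The two ends of an $F$-step can be written with the same operation symbol, and an expression with distinct arguments has only one symbol. As the path starts with $\sigma$ and ends with $\tau$, it has a vertex of the form $(\sigma(x,x),z)$. Split the path there, so that $w=w'\otimes w''$. Applying (S2) to the three projections $F\times\Id\to\Id$ gives
\begin{equation}\label{eq:split}
\begin{aligned}
w'&\le\X(a_0,x)\wedge\X(a_1,x)\wedge\X(y,z),\\
w''&\le\X(x,b_0)\wedge\X(x,b_1)\wedge\X(z,y').
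\end{aligned}
\end{equation}
Neither $w'$ nor $w''$ is $\bot$. By the first line, $z$ lies in $\Y$, and $x$ lies in $\Z$ and differs from $a_0,a_1$. By the second, $x$ differs from $b_0,b_1$. So $x=m_i$ for some $i$, and $z$ has type $q$. Taking the join over all paths, we obtain
\[\Big(\bigvee_ir_i\otimes s_i\Big)\wedge\Y(y,y')\le\bigvee_i\bigvee_{z\in Y_q}\big(r_i\wedge\Y(y,z)\big)\otimes\big(s_i\wedge\Y(z,y')\big).\]
For a one-element family this is \eqref{eq:E2}. For $q=p'$ and $s_i=e_q$, each term on the right is below $r_i\wedge\Y(y,y')$, which gives \eqref{eq:E1}. By Proposition~\ref{prop:chs}, $\Y$ is exponentiable.
\end{proof}

\subsection{Arbitrary functors}

For infinitary operations there is a further obstruction: paths of unbounded length cannot be combined into one finite path. Define
\[CS=(S^\NN\times S\times\NN)/{\sim},\]
where $\sim$ is generated by $(u,x,n)\sim(u,x,n+1)$ whenever $x=u_n$. We call $n$ the \emph{counter}. The functor $C$ is a coequaliser of polynomial functors, hence accessible. Let $M_\infty$ be the free monad on $C+(-)^\NN$.

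\begin{prop}\label{prop:all}
If $M_\infty$ lifts, then every hom-lattice of $\Q$ is a singleton.
\end{prop}

\begin{proof}
Write $M=M_\infty\cong\Id+CM+M^\NN$. Since $\sim$ changes only the counter, $CS$ is a summand of $C(S+S')$, naturally in $S$ and $S'$. So $C$ is a summand of $CM$, hence of $M$, and $C^\NN$ is a summand of $M^\NN$. Lemma~\ref{lem:op}, applied to the operation given by the coproduct injection $M^\NN\to M$, yields $(C^\NN)_\Q=(C_\Q)^\NN$.

Suppose that some $\Q(p,q)$ is not a singleton, so that $e_p\ne\bot$. Let $\X$ have the natural numbers as objects, all of type $p$, with $\X(m,n)=e_p$ if $m\le n$ and $\bot$ otherwise. Let $\iota\in\NN^\NN$ be the identity, and put
\[B_k=[\iota,k,k]=[\iota,k,k+1]\in C\NN .\]
There are steps $B_k=[\iota,k,k+1]\step{e_p}[\iota,k+1,k+1]=B_{k+1}$. So the distance in $(C_\Q\X)^\NN$ from the constant sequence $(B_0)_k$ to $(B_k)_k$ is at least $e_p$. Therefore these two sequences are joined by a path of $C^\NN$-steps, of some length $\ell$, with no label $\bot$. Projecting gives such a path of $\ell$ many $C$-steps from $B_0$ to $B_{\ell+1}$.

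Along this path each coordinate $u_n$ is non-decreasing, and it starts and ends at $n$. So $u=\iota$ at every vertex. Since $\iota$ is injective, each vertex has either one counter or two consecutive ones. The two ends of a step have a counter in common, so the least counter grows by at most one per step. But it must grow from $0$ to $\ell+1$ in $\ell$ steps, a contradiction.
\end{proof}

\subsection{The classification theorem}

\begin{thm}\label{thm:class}
Let $\Q$ be any quantaloid, and fix a row of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l}
\textup{Class of set functors}&\textup{Test monad}&\textup{Condition}\\\hline
finitary, preserving weak pullbacks&$\Pow_f$&$\Q$ is distributive\\
preserving weak pullbacks&$\Pow$&$\Q$ is completely distributive\\
finitary&$M_\Delta$&$\Qcat$ is cartesian closed\\
all&$M_\infty$&all $\Q(p,q)$ are singletons
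\end{tabular}
\end{center}
Then the following are equivalent.
\begin{enumerate}
\item $(TU)_\Q=T_\Q U_\Q$ for all $T$ and $U$ in the class.
\item Every monad whose functor is in the class lifts.
\item The test monad lifts.
\item The condition holds.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from (S2), and (2)$\Rightarrow$(3) holds because each test monad belongs to its class. Propositions~\ref{prop:wpb-nec}, \ref{prop:ccc-nec} and~\ref{prop:all} give (3)$\Rightarrow$(4). In the first three rows, (4)$\Rightarrow$(1) follows from Lemma~\ref{lem:comp} together with Propositions~\ref{prop:wpb-suff} and~\ref{prop:ccc-suff}. In the last row it holds because every typed set has just one structure.
\end{proof}

The third condition can be checked inside $\Q$ by a theorem of Stubbe and Yu \cite{sy}. For a quantale $\V$, it holds if and only if $\V$ is a frame and, for all $r,s,t$,
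\begin{equation}\label{eq:sy}
(r\otimes s)\wedge t=\big((r\wedge t)\otimes(s\wedge e)\big)\vee\big((r\wedge e)\otimes(s\wedge t)\big).
\end{equation}

\begin{exas}\hfill
\begin{enumerate}
\item Let $\V$ be the quantale of languages over an alphabet with at least two letters, a case excluded in \cite{bkv}. An automaton gives a $\V$-category in which $\X(x,y)$ is the set of words leading from $x$ to $y$. By Lemma~\ref{lem:wpb}, a word $w$ lies in $\Pow_\V\X(A,B)$ if and only if every state of $A$ has a $w$-run into $B$ and every state of $B$ is reached by a $w$-run from $A$. All monads preserving weak pullbacks lift. The monad $M_\Delta$ does not, since \eqref{eq:sy} fails for $r=s=\{a\}$ and $t=\top$.
\item Over a non-trivial atomless complete Boolean algebra with $\otimes=\wedge$, all finitary monads lift, but $\Pow$ does not.
\item The ideals of a polynomial ring $k[x,y]$ over a field form a commutative integral quantale that is not distributive. Here even $\Pow_f$ fails to lift.
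\end{enumerate}
\end{exas}

\begin{rem}\label{rem:free}
The standard construction of free topological algebras \cite{wyler} always produces some monad over $M$. Let $\widetilde M\X$ be the least structure on the sets $MX_p$ for which $\eta$ and all operations are $\Q$-functors. It exists because these conditions are stable under meets. They are also stable under pulling back structures along homomorphisms, so $\widetilde M\X$ is the free $M$-algebra in $\Qcat$ on $\X$. We have $M_\Q\le\widetilde M$ by Lemma~\ref{lem:final}, with equality exactly when $M$ lifts, by Lemma~\ref{lem:op}. So Theorem~\ref{thm:class} also says when the distances in free algebras are given by \eqref{eq:paths}.
\end{rem}

\begin{exa}[An ordinary equation on metric spaces]\label{ex:met}
Let $\V=([0,\infty],\ge,+,0)$; we now use the usual order of the reals. Let $\X$ be the metric space on $\{a,a',y,y'\}$ with $d(a,a')=1$, $d(y,y')=2$, and all other distances between distinct points infinite. Put $A=\sigma(a,a')$ and $B=\tau(a,a')$.

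In the free quantitative algebra on $\X$ satisfying $\sigma(x,x)=\tau(x,x)$, both $A$ and $B$ are within distance $1$ of $\sigma(a,a)$. So $\sigma(A,y)$ and $\sigma(B,y')$ have distance at most $2$. In $(M_\Delta)_\V\X$, a path between these terms stays in the summand $F\times\Id$ and crosses the diagonal. As in \eqref{eq:split}, its length is at least
\[\min_z\big(\max\{1,d(y,z)\}+\max\{1,d(z,y')\}\big)=3.\]

An enriched endofunctor of the category $\Met$ of extended metric spaces is \emph{strongly finitary} if it is the left Kan extension of its restriction to finite discrete spaces. Such functors preserve colimits of nerves, called foliations in \cite[Section~3]{adv}. The free-algebra monad of our variety agrees with $M_\Delta$ on discrete spaces. If it were strongly finitary, the canonical map from its value at $\X$ to the metric quotient of $(M_\Delta)_\V\X$ would therefore be non-expanding, contradicting the two estimates. So the failure found in \cite{adamek,mgr} already occurs for a variety presented by one ordinary equation.
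\end{exa}

\section{Conclusion}

The existence of canonical extensions of set functors requires only a size condition on the base. Their compatibility with composition and monads is much more restrictive, and Theorem~\ref{thm:class} measures it exactly for enrichment in quantaloids.

Two questions remain. We have shown that some size condition is needed in Corollary~\ref{cor:main}, but have not characterised the bases for which its conclusion holds. It would also be interesting to know for which topological categories other than $\Qcat$ the lifting of all finitary monads forces cartesian closedness.

\end{document}
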